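\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\setenumerate{itemsep=3pt,topsep=3pt}
\setenumerate[1]{label=\upshape(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\CDach{\widehat{{\mathbb C}}}
\newcommand\N{{\mathbb N}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\eps{\epsilon}
\newcommand\X{\mathbf{X}}
\newcommand\V{\mathbf{V}}
\newcommand\Jul{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Semi-hyperbolicity and quasi-visual approximations]
{Semi-hyperbolicity and quasi-visual approximations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

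\begin{document}

\begin{abstract}
Bonk, Hlushchanka, and Meyer characterized the semi-hyperbolic rational
maps as those whose Julia set has a \emph{dynamical quasi-visual
approximation}. We give a short proof of both implications in their
original generality.

The construction of the approximation starts, as theirs does, from
Ma\~n\'e's theorem. After that, one length--area estimate replaces the
distortion theory of proper holomorphic maps. The converse comes from
Montel's theorem, applied at a single critical point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A fractal set can be studied through a sequence of finer and finer covers,
whose members are called \emph{tiles}. Informally, such a sequence is a
\emph{quasi-visual approximation} if neighboring tiles have similar sizes,
if tiles that are not neighbors are far apart relative to their size, and
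if sizes decrease geometrically from level to level. For the Julia set of
a rational map one asks in addition that the map carry each tile onto a
tile of the preceding level. The approximation is then called
\emph{dynamical}.

The paper \cite{BHM} of Bonk, Hlushchanka, and Meyer culminates in the
theorem that \emph{the rational maps whose Julia sets have dynamical
quasi-visual approximations are exactly the semi-hyperbolic ones} (see
Corollary~\ref{cor:main} below). Our purpose is to give a simpler proof of
this theorem. The general metric theory developed in \cite{BHM} is neither
used nor reproved here. We begin with an informal account of the two
implications.

\subsection{From semi-hyperbolicity to approximations}
Cover the Julia set of a semi-hyperbolic map $g$ by finitely many small
regions and pull them back under the iterates of $g$. Then \emph{the
resulting covers form a dynamical quasi-visual approximation} (see
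Theorem~\ref{thm:direct}). By a classical theorem of Ma\~n\'e, the
pull-backs shrink and are mapped forward with bounded degree. The problem
is to turn this into control of their relative sizes and distances.

In \cite{BHM} this is done by five applications of a distortion lemma
\cite[Lemma~12.6]{BHM}. That lemma is derived in an appendix from three
others, which use Riemann maps, the hyperbolic metric, Blaschke products,
and a spherical version of Koebe's theorem.

We show that plain equicontinuity is enough: on the scale of an $n$-th
pull-back, $g^n$ has a modulus of continuity independent of $n$
(Lemma~\ref{lem:equi}). This comes from the Cauchy--Schwarz inequality on
circles. It bounds the sizes and distances of tiles from below. Geometric
decay seems to call for an estimate in the opposite direction, but it
follows from the same one. Indeed, a pull-back contains a collar of
definite relative width around a deeper pull-back, and so the deeper one
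is smaller by a definite factor (Lemma~\ref{lem:decay}).

\subsection{From approximations to semi-hyperbolicity}
Conversely, \emph{a dynamical quasi-visual approximation excludes
parabolic cycles and recurrent critical points in the Julia set} (see
Theorem~\ref{thm:converse}). The difficulty is that the hypothesis
concerns only the Julia set, whereas one needs control of the iterates on
whole disks.

The argument in \cite{BHM} passes through a combinatorial proximity
function, a H\"older estimate for the iterates, and a normality criterion
deduced from Zalcman's lemma and Picard's theorem \cite[Section~5,
Lemmas~6.1 and~12.9]{BHM}. It ends with an appeal to the characterization
of semi-hyperbolicity by bounded degrees.

All four steps can be dropped, because the Julia set is completely
invariant. If an iterate sends the Julia points of a disk into a small
set, then on the entire disk it omits the rest of the Julia set. So
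Montel's theorem applies directly. At a recurrent critical point this
gives a sequence of functions with a non-constant limit and with more and
more zeros in a fixed disk, which is impossible.

\subsection{Previous work}
The statements, the definitions, and the construction of the covers are
taken from \cite{BHM}. So are two elementary steps: the reason why small
pull-backs are simply connected, and the use of a Lebesgue number to
separate tiles. The closest earlier result is the characterization of
semi-hyperbolic maps as coarse expanding conformal systems by
Ha\"issinsky and Pilgrim \cite[Section~4.2]{HP09}. The plan of bounding
degrees by showing that rescaled iterates have non-constant limits is
theirs. It is followed in \cite{BHM}, and we follow it too. The growth of
degrees at a recurrent critical point is a standard observation; compare
the characterizations of semi-hyperbolicity in \cite{CJY94} and
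\cite{RL10}.

The length--area method is classical. Our use of it is modeled on the
lemma of Wolff and Courant--Lebesgue (see \cite[Section~2.2]{Po92}, and
\cite[Chapter~2]{Ha94} for multivalent functions). The conclusion of
Lemma~\ref{lem:equi} is a weak form of known distortion estimates; see
\cite{CJY94} and \cite[Lemma~2.1]{Nt18}. Deducing decay from nested
collars, and normality from an omitted invariant set, are also familiar
devices in dynamics. Our contribution is to show that these simple tools
suffice for the whole theorem.

\subsection{Structure of the paper}
Section~\ref{sec:background} contains the definitions and the facts that
we quote. Apart from textbook material, the only one is Ma\~n\'e's
theorem. It is also taken as known in \cite{BHM}, and we need it only for
the first implication. Both implications are stated and proved in
Section~\ref{sec:main}.

\section{Background}
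\label{sec:background}

\subsection{Notation}
Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Distances, diameters,
lengths, and areas on the Riemann sphere $\CDach$ refer to the spherical
metric $\sigma$ with length element $2|dz|/(1+|z|^2)$. Thus $\CDach$ has
diameter $\pi$ and area $4\pi$. We write $f^\sharp$ for the norm of the
derivative of a holomorphic map $f$ in this metric, and $B(x,t)$ for the
open spherical ball of radius $t$ about $x$. The Euclidean disk
$D(t)\coloneqq\{z\in\C:|z|<t\}$ satisfies
\begin{equation}\label{eq:balls}
 B(0,t)\subset D(t)\subset B(0,2t)\quad\text{for } 0<t\le 1.
\end{equation}
A \emph{region} is a non-empty connected open subset of $\CDach$.

\subsection{Quasi-visual approximations}
Let $S$ be a bounded metric space with at least two points, and let
$\{\X^n\}_{n\in\N_0}$ be a sequence of covers of $S$ with $\X^0=\{S\}$.
The covers may be infinite, and their members may be arbitrary non-empty
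subsets of $S$. The members of $\X^n$ are the \emph{tiles of level $n$},
or \emph{$n$-tiles}. A \emph{chain} is a finite sequence of tiles of one
level in which consecutive tiles meet.

For $w\in\N_0$ and $X\in\X^n$, let $U_w(X)$ be the union of all chains of
at most $w+1$ tiles that start with $X$. If two $n$-tiles satisfy
$U_w(X)\cap U_w(Y)\ne\emptyset$, then some chain of at most $2w+2$ tiles
starts with $X$ and ends with $Y$.

\begin{definition}[{\cite[Definition~4.1 and Section~6]{BHM}}]
\label{def:qv}
The sequence $\{\X^n\}$ is a \emph{quasi-visual approximation of width
$w$} if there are constants $C\ge1$, $b,\lambda\in(0,1)$, and $k_0\in\N$
such that for every $n\in\N_0$ and $X\in\X^n$:
\begin{enumerate}
\item\label{qv1} $\diam(X)\le C\diam(Y)$ if $Y\in\X^n$ meets $X$;
\item\label{qv2} $\dist(X,Y)\ge b\diam(X)$ if $Y\in\X^n$ and
 $U_w(X)\cap U_w(Y)=\emptyset$;
\item\label{qv3} $C^{-1}\diam(Y)\le\diam(X)\le C\diam(Y)$ if
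 $Y\in\X^{n+1}$ meets $X$;
\item\label{qv4} $\diam(Y)\le\lambda\diam(X)$ if $Y\in\X^{n+k_0}$
 meets $X$.
\end{enumerate}
It is \emph{dynamical} for a map $g\colon S\to S$ if $g(X)\in\X^n$
whenever $n\in\N$ and $X\in\X^{n+1}$.
\end{definition}

\subsection{Rational maps}
From now on $g$ is a rational map of degree at least $2$, with iterates
$g^n$ and Julia set $\Jul$. This set is non-empty and compact, has no
isolated points, contains all parabolic cycles, and satisfies
$g^{-1}(\Jul)=\Jul$ (see \cite[Section~4]{Mi06}).

A component $\Omega$ of $g^{-n}(V)$, where $V$ is a region and
$n\in\N_0$, is called an \emph{$n$-th pull-back} of $V$. The map
$g^n\colon\Omega\to V$ is proper. Hence it is onto, sends $\partial\Omega$
into $\partial V$, and takes each value the same number
$\deg(g^n|_\Omega)$ of times, counted with multiplicity. The $(n+k)$-th
pull-backs of $V$ are the $n$-th pull-backs of its $k$-th pull-backs, and
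the degrees multiply.

A point $c$ is \emph{recurrent} if it lies in the closure of
$\{g^n(c):n\in\N\}$. The map $g$ is \emph{semi-hyperbolic} if it has
neither a parabolic cycle nor a recurrent critical point in $\Jul$.

\begin{theorem}[Ma\~n\'e]\label{thm:mane}
Let $g$ be semi-hyperbolic and $\eps>0$. Then there are $r>0$, $p\in\N$,
and numbers $\eps_n\in(0,\eps]$ with $\eps_n\to0$ such that
\[
 \diam(\Omega)\le\eps_n\quad\text{and}\quad\deg(g^n|_\Omega)\le p
\]
whenever $x\in\Jul$, $n\in\N_0$, and $\Omega$ is an $n$-th pull-back of
$B(x,2r)$.
\end{theorem}

This is \cite[Theorem~II]{Ma93}; see \cite{ST00} for another proof. It is
stated there for a neighborhood of a single point of $\Jul$. To get the
form above, cover $\Jul$ by finitely many such neighborhoods and choose
$r$ so that every ball $B(x,2r)$ with $x\in\Jul$ lies in one of them.

\section{Quasi-visual approximations of Julia sets}
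\label{sec:main}

\subsection{The characterization}
Let $\V^1$ be a finite cover of $\Jul$ by regions that meet $\Jul$. For
$n\in\N$, let $\V^{n+1}$ consist of the $n$-th pull-backs of the members
of $\V^1$. Put
\begin{equation}\label{eq:covers}
 \X^0\coloneqq\{\Jul\},\qquad
 \X^n\coloneqq\{V\cap\Jul:V\in\V^n\}\quad\text{for } n\in\N.
\end{equation}
The next three statements are Theorems~12.3 and~12.4 and Corollary~12.5
of \cite{BHM}.

\begin{theorem}\label{thm:direct}
For each semi-hyperbolic map $g$ there is $r>0$ with the following
property. If all members of $\V^1$ have diameter less than $r$, then
\eqref{eq:covers} defines a dynamical quasi-visual approximation of width
$1$ for $(\Jul,\sigma)$.
\end{theorem}

\begin{theorem}\label{thm:converse}
If $(\Jul,\sigma)$ has a dynamical quasi-visual approximation of any
width, not necessarily of the form \eqref{eq:covers}, then $g$ is
semi-hyperbolic.
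\end{theorem}

Since $\Jul$ is compact, there are arbitrarily fine covers $\V^1$. So the
two theorems give the equivalence.

\begin{cor}\label{cor:main}
A rational map of degree at least $2$ is semi-hyperbolic exactly when its
Julia set, with the spherical metric, has a dynamical quasi-visual
approximation.
\end{cor}

\subsection{Auxiliary lemmas}
In this subsection and the next, $g$ is semi-hyperbolic. Fix
$\eps\in(0,1)$ smaller than the distance between any two distinct critical
values of $g$, and take $r$, $p$, $\eps_n$ from Theorem~\ref{thm:mane}.

All pull-backs in that theorem are then simply connected, by induction on
$n$. Indeed, suppose that one of them, $\Omega'$, is simply connected, and
let $\Omega$ be a component of $g^{-1}(\Omega')$. As
$\diam(\Omega')\le\eps$, there is $v\in\Omega'$ such that
$\Omega'\setminus\{v\}$ contains no critical value. Then
$\Omega\setminus g^{-1}(v)$ is a finite connected covering of a punctured
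disk. So it is a punctured disk, and $\Omega$ is a disk.

For $x\in\Jul$ and $n\in\N_0$, let $W_n(x)$ be the $n$-th pull-back of
$B(g^n(x),r)$ that contains $x$, and set
\[
 d_n(x)\coloneqq\diam(W_n(x))\le\eps_n<1.
\]
The first lemma says that the iterates are equicontinuous on these scales.

\begin{lemma}\label{lem:equi}
For each $\delta\in(0,r]$ there is $a\in(0,1/2)$ such that
\[
 g^n\big(B(y,a\,d_n(x))\big)\subset B(g^n(y),\delta)
\]
for all $x\in\Jul$, $n\in\N_0$, and $y\in W_n(x)$.
\end{lemma}

\begin{proof}
Choose $a$ so small that $(\delta/2)^2\log(1/(2a))>8\pi^2p$. Write
$f=g^n$ and $d=d_n(x)$, and let $\Omega$ be the $n$-th pull-back of
$B(f(x),2r)$ that contains $W_n(x)$. For $0<t<d/2$ put
\[
 C_t\coloneqq\partial B(y,t),\qquad
 \ell(t)\coloneqq\int_{C_t\cap\Omega}f^\sharp\,ds.
\]
The circle $C_t$ has length at most $2\pi t$, and $f$ takes each value at
most $p$ times in $\Omega$. So the Cauchy--Schwarz inequality gives
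\[
 \int_{ad}^{d/2}\ell(t)^2\,\frac{dt}{t}
 \le 2\pi\int_\Omega(f^\sharp)^2\,dA\le 8\pi^2p .
\]
Hence we can fix $t\in(ad,d/2)$ with $\ell(t)<\delta/2$.

The connected set $W_n(x)$ contains $y$ and has diameter $d>2t$, so it
contains a point $z\in C_t$. We have $f(z)\in B(f(x),r)$ and
$f(\partial\Omega)\subset\partial B(f(x),2r)$. If $C_t$ left $\Omega$,
then an arc of $C_t\cap\Omega$ from $z$ to $\partial\Omega$ would have an
image of length at least $r>\ell(t)$. Therefore
\[
 C_t\subset\Omega\quad\text{and}\quad f(C_t)\subset B(f(z),\delta/2).
\]

The complement of $\Omega$ is connected, misses $C_t$, and contains the
antipode of $y$. Thus $B(y,t)\subset\Omega$. Rotate the target so that
$f(z)=0$. As $\diam(f(\Omega))\le\eps_0<1$, the function $f$ has no poles
in $\Omega$, and the maximum principle yields
$f(B(y,t))\subset B(f(z),\delta/2)$. The latter ball contains $f(y)$, so it
lies in $B(f(y),\delta)$. Since $t>ad$, this proves the lemma.
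\end{proof}

\begin{lemma}\label{lem:decay}
There are $k\in\N$ and $\theta\in(0,1)$ such that
$d_{n+k}(x)\le\theta\,d_n(x)$ for all $x\in\Jul$ and $n\in\N_0$.
\end{lemma}

\begin{proof}
Choose $k\in\N$ with $\eps_k<r/2$, and take $a$ from Lemma~\ref{lem:equi}
for $\delta=r/2$. Then
\[
 g^n(W_{n+k}(x))=W_k(g^n(x))\subset B(g^n(x),r/2),
\]
and in particular $W_{n+k}(x)\subset W_n(x)$. For each $y\in W_{n+k}(x)$,
Lemma~\ref{lem:equi} shows that $g^n$ maps $B(y,a\,d_n(x))$ into
$B(g^n(x),r)$. So $W_n(x)$ contains the $a\,d_n(x)$-neighborhood of
$W_{n+k}(x)$.

Prolong the shortest arc between two points of $W_{n+k}(x)$ by
$a\,d_n(x)$ at both ends. The new arc has length less than $2$, so it is
still a shortest arc, and its endpoints lie in the closure of $W_n(x)$.
Hence $d_{n+k}(x)+2a\,d_n(x)\le d_n(x)$, and we can take $\theta=1-2a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:direct}}
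Suppose that the members of $\V^1$ have diameter less than the number $r$
fixed above. The map $g$ sends each member of $\V^{n+1}$ onto a member of
$\V^n$, and $g(V\cap\Jul)=g(V)\cap\Jul$. So $\{\X^n\}$ is dynamical.

Every tile is an infinite set, because $\Jul$ has no isolated points.
Hence so is every member of the finite family
\[
 \mathcal F\coloneqq\X^0\cup\X^1\cup\X^2\cup\{g(X):X\in\X^1\}.
\]
Choose $\delta\in(0,r]$ so that all members of $\mathcal F$ have diameter
greater than $2\delta$, and so that every ball of radius $\delta$ centered
in $\Jul$ lies in a member of $\V^1$. Take $a$ from Lemma~\ref{lem:equi}
for this $\delta$.

\smallskip
\emph{Claim.} Let $n\in\N_0$, let $X$ be a tile, and let $x\in X$. Then
\begin{align}
 \diam(X)&\le d_n(x)&&\text{if } X\in\X^{n+1},\label{eq:upper}\\
 \diam(X)&\ge a\,d_n(x)&&\text{if } X\in\X^n\cup\X^{n+1}\cup\X^{n+2}.
 \label{eq:lower}
\end{align}

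In the first case $X\subset V$ for some $V\in\V^{n+1}$. The set
$g^n(V)\in\V^1$ lies in $B(g^n(x),r)$, and so $V\subset W_n(x)$. In the
second case $g^n(X)\in\mathcal F$, so $g^n(X)$ is not contained in
$B(g^n(x),\delta)$. By Lemma~\ref{lem:equi}, $X$ is not contained in
$B(x,a\,d_n(x))$. This establishes the claim, and we can go through the
conditions of Definition~\ref{def:qv}.

\smallskip
\ref{qv1} and \ref{qv3}. Let $X$ and $Y$ be tiles with a common point $x$
whose levels differ by at most $1$. If $X$ has level $n+1\ge1$, then
$\diam(X)\le d_n(x)\le\diam(Y)/a$ by the claim. If $X$ has level $0$, then
$\diam(X)\le\pi$ and $\diam(Y)>2\delta$. By symmetry, both conditions hold
with $C=\max\{1/a,\pi/(2\delta)\}$.

\smallskip
\ref{qv2}. There is nothing to check on level $0$. Suppose that
$X,Y\in\X^{n+1}$ and $\dist(X,Y)<a\diam(X)$. By \eqref{eq:upper} there are
$x\in X$ and $y\in Y$ with $y\in B(x,a\,d_n(x))$. This ball is connected,
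and by Lemma~\ref{lem:equi} it is mapped by $g^n$ into a member of $\V^1$.
So it lies in a member of $\V^{n+1}$. Thus one $(n+1)$-tile contains both
$x$ and $y$, and $U_1(X)\cap U_1(Y)\ne\emptyset$. This is the condition
with $w=1$ and $b=a$.

\smallskip
\ref{qv4}. Take $k$ and $\theta$ from Lemma~\ref{lem:decay}, choose
$j\in\N$ with $\theta^j\le a/2$, and put $k_0=jk+1$. If $X\in\X^n$ and
$Y\in\X^{n+k_0}$ have a common point $x$, then \eqref{eq:upper} and
\eqref{eq:lower} give
\[
 \diam(Y)\le d_{n+jk}(x)\le\theta^jd_n(x)\le\tfrac12\diam(X).
\]
So the last condition holds with $\lambda=1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}
Let $\{\X^n\}$ be a dynamical quasi-visual approximation of width $w$ for
$(\Jul,\sigma)$, with constants $b$, $\lambda$, $k_0$ as in
Definition~\ref{def:qv}. Condition~\ref{qv3} and induction show that
\begin{equation}\label{eq:inf}
 \inf\{\diam(X):X\in\X^n\}>0\quad\text{for each } n\in\N_0.
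\end{equation}
By applying \ref{qv4} repeatedly to tiles through a common point, we get
for $j\in\N$ that
\begin{equation}\label{eq:iter}
 \diam(Y)\le\lambda^j\diam(X)\quad
 \text{if $X\in\X^n$ meets $Y\in\X^{n+jk_0}$.}
\end{equation}
In particular, tiles of level $jk_0$ have diameter at most $\pi\lambda^j$.

\smallskip
\emph{Claim 1.} The map $g$ has no parabolic cycle.

\smallskip
Suppose that $c\in\Jul$ is a parabolic periodic point, and let $q$ be
$k_0$ times its period. Then $g^q(c)=c$ and $(g^q)^\sharp(c)=1$. So on a
small ball about $c$ the map $g^q$ is $L$-Lipschitz with $L<1/\lambda$.
For large $j$, a tile $X$ of level $jk_0+q$ with $c\in X$ lies in this
ball. Its image $g^q(X)$ is a tile of level $jk_0$ that also contains $c$.
Now \eqref{eq:inf} and \eqref{eq:iter} give the contradiction
\[
 \diam(X)\le\lambda\diam(g^q(X))\le\lambda L\diam(X)<\diam(X).
\]

\smallskip
\emph{Claim 2.} No critical point of $g$ in $\Jul$ is recurrent.

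\smallskip
Suppose that there is such a point. After conjugating by a rotation, we
may assume that it is $0$.

If $\Omega$ is any region containing $0$, then $g^m(0)\in\Omega$ for some
$m\in\N$. On the $m$-th pull-back of $\Omega$ that contains the critical
point $0$, the map $g^m$ has degree at least $2$. Given $k\in\N$, we
repeat this step $k$ times, starting from $B(0,1/k)$. We obtain $n_k\in\N$
and an $n_k$-th pull-back $\Omega_k$ of $B(0,1/k)$ with
\begin{equation}\label{eq:degree}
 0\in\Omega_k\quad\text{and}\quad\deg(g^{n_k}|_{\Omega_k})\ge2^k.
\end{equation}

Fix $s>0$ so that $\Jul\setminus B(0,s)$ has at least three points. Fix
$N\in\N$ so that all $N$-tiles have diameter less than $s/(4w+4)$. Choose
$X_k\in\X^{n_k+N}$ with $0\in X_k$, and define
\[
 \rho_k\coloneqq\tfrac b4\diam(X_k)\in(0,1),\qquad
 f_k(z)\coloneqq g^{n_k}(\rho_kz)\quad\text{for } z\in D(1).
\]
Note that $f_k(0)\in B(0,1/k)$.

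We first show that these functions form a normal family. If
$f_k(z)\in\Jul$, then $\rho_kz\in\Jul$, and so $\rho_kz$ lies in a tile
$Y\in\X^{n_k+N}$. By \eqref{eq:balls} we have
$\dist(X_k,Y)\le2\rho_k<b\diam(X_k)$. By \ref{qv2}, a chain of at most
$2w+2$ tiles starts with $X_k$ and ends with $Y$. Its image under
$g^{n_k}$ is a chain of $N$-tiles, and hence $\sigma(f_k(0),f_k(z))<s/2$.
Consequently, for $k\ge2/s$ the function $f_k$ omits
$\Jul\setminus B(0,s)$. By Montel's theorem, a subsequence converges
locally uniformly on $D(1)$ to a meromorphic function $f$ with $f(0)=0$.
We restrict $k$ to this subsequence.

The limit $f$ is not constant. To see this, fix $j\in\N$ with
$\lambda^j<b/8$. By \eqref{eq:iter} and \eqref{eq:balls}, a tile of level
$n_k+N+jk_0$ containing $0$ lies in $D(\rho_k/2)$. So $f_k(D(1/2))$
contains a tile of the fixed level $N+jk_0$. By \eqref{eq:inf} its
diameter has a positive lower bound independent of $k$.

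We can therefore choose $t\in(0,1)$ so that $f$ has no poles in
$\overline{D(t)}$ and no zeros on $\partial D(t)$. For large $k$ the set
$f_k(\partial D(t))$ misses $B(0,1/k)$. The connected set $\Omega_k$ then
misses $\partial D(\rho_kt)$, and so it lies in $D(\rho_kt)$. By
\eqref{eq:degree}, $f_k$ has at least $2^k$ zeros in $D(t)$, counted with
multiplicity. But by Rouch\'e's theorem, for large $k$ it has there the
same finite number of zeros as $f$. This contradiction proves Claim~2.

\smallskip
Together, the two claims say that $g$ is semi-hyperbolic. \qed

\begin{thebibliography}{BHM26}

\bibitem[BHM26]{BHM} M.~Bonk, M.~Hlushchanka, and D.~Meyer,
\emph{Quasi-visual approximations}, preprint, 2026, arXiv:2601.14462.

\bibitem[CJY94]{CJY94} L.~Carleson, P.W.~Jones, and J.-C.~Yoccoz,
\emph{Julia and John}, Bol.\ Soc.\ Brasil.\ Mat.\ (N.S.) 25 (1994), 1--30.

\bibitem[HP09]{HP09} P.~Ha\"issinsky and K.M.~Pilgrim,
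\emph{Coarse expanding conformal dynamics}, Ast\'erisque 325, 2009.

\bibitem[Ha94]{Ha94} W.K.~Hayman, \emph{Multivalent Functions}, 2nd ed.,
Cambridge Univ.\ Press, Cambridge, 1994.

\bibitem[Ma93]{Ma93} R.~Ma\~n\'e, \emph{On a theorem of Fatou},
Bol.\ Soc.\ Brasil.\ Mat.\ (N.S.) 24 (1993), 1--11.

\bibitem[Mi06]{Mi06} J.~Milnor, \emph{Dynamics in One Complex Variable},
3rd ed., Princeton Univ.\ Press, Princeton, NJ, 2006.

\bibitem[Nt18]{Nt18} D.~Ntalampekos,
\emph{Semi-hyperbolic rational maps and size of Fatou components},
Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ 43 (2018), 425--446.

\bibitem[Po92]{Po92} Ch.~Pommerenke,
\emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem[RL10]{RL10} J.~Rivera-Letelier,
\emph{The maximal entropy measure detects non-uniform hyperbolicity},
Math.\ Res.\ Lett.\ 17 (2010), 851--866.

\bibitem[ST00]{ST00} M.~Shishikura and Tan Lei,
\emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia
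sets}, in \emph{The Mandelbrot Set, Theme and Variations},
London Math.\ Soc.\ Lecture Note Ser.\ 274, Cambridge Univ.\ Press,
Cambridge, 2000, 265--279.

\end{thebibliography}
\end{document}
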